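\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\argmin}{\mathop{\rm argmin}}
\def\gic{{\rm GIC}}
\def\cgic{{\rm CGIC}}
\def\tr{{\rm tr}}
\def\im{{\rm Im}\,}
\newcommand{\real}{\mathbb{R}}
\renewcommand{\hat}{\widehat}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\title{A loss-efficient information criterion for high-dimensional PCA rank selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Information criteria for the rank in principal component analysis (PCA) are meant to find the fit with the smallest Kullback--Leibler (KL) loss, but their penalties are derived with the dimension $p$ fixed. We study what the KL principle requires when $p$ grows with the sample size $n$. For Gaussian data with $p/n\to0$, the penalty of the generalized information criterion (GIC) is shown to have vanishing relative bias, uniformly over all covariance matrices and all ranks. When $p/n\to c>0$, GIC over-penalizes and is not efficient. For this regime we propose a corrected criterion, CGIC, which uses only the sample eigenvalues and has no tuning parameter. Our main theorem states that the KL loss at the rank selected by CGIC is asymptotically equal to the smallest loss over all candidate ranks. It holds for non-Gaussian data, for candidate ranks proportional to $p$, and for every sequence of covariance matrices with bounded condition number. No spiked structure, limiting spectral distribution or gap condition is assumed. For Gaussian data the excess loss is also $O_P(n^\varepsilon)$ for every $\varepsilon>0$, although the loss itself can be of order $n$.
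\end{abstract}

\section{Introduction}

Every use of principal component analysis (PCA) requires a choice of rank. Let $X_1,\ldots,X_n\in\real^p$ be a random sample with mean zero and a covariance matrix $\Sigma$ whose eigenvalues are $\lambda_1\ge\cdots\ge\lambda_p>0$. Write the sample covariance matrix as
\[
S_n=\frac1n\sum_{i=1}^nX_iX_i^\top=\sum_{j=1}^p\hat\lambda_j\hat\gamma_j\hat\gamma_j^\top,\qquad \hat\lambda_1\ge\cdots\ge\hat\lambda_p .
\]
The rank-$r$ PCA fit keeps the first $r$ terms and treats the rest as isotropic noise:
\begin{equation}\label{fit}
\hat\Sigma_r=\sum_{j\le r}\hat\lambda_j\hat\gamma_j\hat\gamma_j^\top+\hat\sigma_r^2\sum_{j>r}\hat\gamma_j\hat\gamma_j^\top,
\qquad \hat\sigma_r^2=\frac1{p-r}\sum_{j>r}\hat\lambda_j .
\end{equation}
This is the Gaussian maximum likelihood estimator under the simple spiked covariance model, in which $\lambda_{r+1}=\cdots=\lambda_p$. We use that model only as a working model.

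The Akaike and Bayesian information criteria (AIC and BIC) choose $r$ by counting the parameters in (\ref{fit}). Bai, Choi and Fujikoshi (2018) give conditions for their selection consistency when $p/n\to c>0$ and the working model is correct. To allow for misspecification, Hung, Huang and Ing (2020) develop the generalized information criterion (GIC) of Konishi and Kitagawa (1996) for this problem, and they study its consistency under two gap conditions. They justify the GIC penalty as a bias correction for the Kullback--Leibler (KL) divergence when $p$ is fixed and the eigenvalues are distinct. The case of diverging $p$ is left open. Later work on counting spikes under a general noise spectrum includes Ding, Hu and Xie (2026) and Jeannin et al.\ (2026).

Counting spikes and minimizing the KL loss are different goals, and the second remains meaningful when there are no spikes to count. The standard requirement for it is asymptotic loss efficiency: the loss of the selected model should be asymptotically equal to that of the best candidate (Shibata, 1981; Li, 1987). In regression this is the main theoretical justification of AIC. We know of no such result for PCA with an arbitrary covariance matrix. The closest one is due to Donoho, Gavish and Romanov (2023), who attain the oracle squared error in truncating the singular values of a noisy matrix, for a signal of bounded rank. For covariance matrices, Donoho, Gavish and Johnstone (2018) find the optimal eigenvalue shrinkage with finitely many spikes and white noise. Ledoit and P\'ech\'e (2011) and Ledoit and Wolf (2020) allow a general limiting spectrum and evaluate losses up to an error $o(p)$. An error of that size cannot distinguish ranks that differ by $o(p)$.

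This paper extends the bias calculation to diverging $p$ and gives an efficient criterion. We first obtain an exact expression for the KL bias with Gaussian data. It shows that the sample GIC penalty is valid whenever $p/n\to0$, uniformly in $\Sigma$ and $r$, even with tied eigenvalues. When $p/n\to c>0$, the GIC penalty is only the first term of an expansion, and using it costs a fixed fraction of the loss. We replace it by a closed-form penalty, obtained by deleting one ``average observation'' from $S_n$. The resulting criterion, CGIC, is loss efficient for every sequence of covariance matrices with bounded condition number. The best rank may be zero, bounded, slowly growing or proportional to $p$, and the criterion does not need to know which.

Section~2 studies the bias and defines CGIC. Section~3 states the efficiency results and compares the criteria under the simple spiked model. Section~4 discusses what remains open. The Appendix contains the proofs.

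\section{Corrected GIC for PCA Rank Selection}

\subsection{Review of AIC, BIC and GIC}

We measure the quality of (\ref{fit}) by
\begin{equation}\label{loss}
L(r)=\tr(\hat\Sigma_r^{-1}\Sigma)-\ln|\hat\Sigma_r^{-1}\Sigma|-p .
\end{equation}
This is twice the KL divergence of $N(0,\hat\Sigma_r)$ from the true $N(0,\Sigma)$. For non-Gaussian data, it is still twice the excess Gaussian log-loss on a new observation. Since $\tr(\hat\Sigma_r^{-1}S_n)=p$, the maximized log-likelihood overstates its out-of-sample value, on average, by
\[
B_r=\frac n2\,E\big\{\tr(\hat\Sigma_r^{-1}\Sigma)-p\big\}.
\]
The KL principle is to minimize $\ln|\hat\Sigma_r|+\frac2nB_r$, with $B_r$ replaced by an estimate. AIC uses the parameter count $pr-r(r-1)/2+1$, and BIC multiplies this count by $\frac12\ln n$. GIC uses
\begin{equation}\label{gic}
\hat b_r^\gic=\sum_{1\le j\le \ell\le p}t_{j\ell},\qquad
t_{j\ell}=\begin{cases}
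1,& j\le\ell\le r,\\[0.5ex]
\dfrac{\hat\lambda_\ell(\hat\lambda_j-\hat\sigma_r^2)}{\hat\sigma_r^2(\hat\lambda_j-\hat\lambda_\ell)},& j\le r<\ell,\\[2.5ex]
\hat\lambda_j^2/\{(p-r)\hat\sigma_r^4\},& r<j=\ell,\\[0.5ex]
0,& r<j<\ell .
\end{cases}
\end{equation}
This is the penalty of Hung, Huang and Ing (2020) without the term $p$ that accounts for an unknown mean.

\subsection{The exact bias and the range of validity of GIC}

The loss depends on the sample eigenvectors only through
\[
d_j=\hat\gamma_j^\top\Sigma\hat\gamma_j ,
\]
the out-of-sample variance of the $j$th component. Its in-sample variance is $\hat\lambda_j$.

\begin{thm}\label{thm.bias}
Let $X_i\sim N(0,\Sigma)$ with any positive definite $\Sigma$, and let $0\le r\le p-1$.
\begin{itemize}
\item[(i)] If $n\ge p+2$, then
\[
B_r=E\bigg\{\sum_{j\le\ell}\frac{t_{j\ell}}2\Big(\frac{d_j}{\hat\lambda_j}+\frac{d_\ell}{\hat\lambda_\ell}\Big)\bigg\}.
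\]
\item[(ii)] If $n\ge\max(2p,20)$, then for an absolute constant $C$,
\[
\bigg|\frac{E(\hat b_r^\gic)}{B_r}-1\bigg|\le C\sqrt{\frac{p+\ln n}{n}} .
\]
\end{itemize}
\end{thm}

\noindent Part (i) is an integration by parts identity of the kind used by Haff (1979) and Efron (2004). It shows that GIC makes exactly one approximation, namely $d_j\approx\hat\lambda_j$. Part (ii) shows that this approximation is harmless when $p/n\to0$, with no condition on the sizes or spacings of the eigenvalues. It fails when $p/n\to c>0$, because the leading components then have substantially less variance out of sample than in sample.

\subsection{A correction for proportional dimension}

Cross-validation would estimate $d_j$ by deleting an observation and projecting it on the recomputed eigenvectors. The squared scores of the observations on $\hat\gamma_j$ have average $\hat\lambda_j$. We therefore delete a single artificial observation whose squared scores equal these averages. In the coordinates $\hat\gamma_1,\ldots,\hat\gamma_p$, put
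\begin{equation}\label{downdate}
v=(\hat\lambda_1^{1/2},\ldots,\hat\lambda_p^{1/2})^\top,\qquad
\hat\Lambda={\rm diag}(\hat\lambda_1,\ldots,\hat\lambda_p),\qquad
\widetilde\Lambda=\hat\Lambda-\frac1nvv^\top .
\end{equation}
Let $\theta_1\ge\cdots\ge\theta_p$ be the eigenvalues of $\widetilde\Lambda$, with orthonormal eigenvectors $w_1,\ldots,w_p$, and set
\[
\hat d_j=(v^\top w_j)^2 .
\]
In case of ties, any choice of eigenvectors is allowed. The \emph{corrected GIC} and its rank estimator are
\begin{equation}\label{cgic}
\cgic(r)=\ln|\hat\Sigma_r|+\sum_{j\le r}\Big(\frac1{\hat\sigma_r^2}-\frac1{\hat\lambda_j}\Big)(\hat\lambda_j-\hat d_j),
\qquad \hat r_\cgic=\argmin_{0\le r\le q}\cgic(r),
\end{equation}
where $q$ is the largest candidate rank.

\begin{rmk}
Hold $p$ and distinct values $\hat\lambda_j$ fixed. First-order perturbation theory gives
\[
\hat d_j=\hat\lambda_j-\frac2n\sum_{\ell\ne j}\frac{\hat\lambda_j\hat\lambda_\ell}{\hat\lambda_j-\hat\lambda_\ell}+O(n^{-2}).
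\]
The penalty in (\ref{cgic}) is then $\frac2n\sum_{j<\ell}t_{j\ell}+O(n^{-2})$. Thus the eigenvector part of the GIC penalty is the first term of the CGIC penalty. The diagonal terms $t_{jj}$ are of smaller order in high dimension.
\end{rmk}

\begin{rmk}
The numbers $\theta_j$ are those used by Mestre (2008) to estimate separated population eigenvalues. Their relevance to $d_j$ comes from a resolvent identity of Ledoit and P\'ech\'e (2011), stated as Lemma~\ref{lem.global}(a) below. That identity is usually applied by estimating a limiting density with a bandwidth (Ledoit and Wolf, 2020). The pairs $(\theta_j,\hat d_j)$ solve its empirical version exactly, so no bandwidth is needed.
\end{rmk}

\section{Rank Selection Efficiency}

\subsection{The oracle rank}

The matrix $\Sigma$ and the distribution of the data may change with $n$. We assume the following, for a constant $K$. Here $\|\cdot\|$ is the spectral norm and $\|\cdot\|_F$ is the Frobenius norm.
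\begin{itemize}
\item[(C1)] $p/n\to c\in(0,\infty)$.
\item[(C2)] $X_i=\Sigma^{1/2}Z_i$, where the $Z_i$ are i.i.d.\ with mean $0$ and covariance $I_p$, and ${\rm var}(Z_1^\top MZ_1)\le K\|M\|_F^2$ for every symmetric $M$. The matrix $W=\frac1n\sum_iZ_iZ_i^\top$ satisfies $\|W\|\le(1+\sqrt c)^2+o_P(1)$.
\item[(C3)] $\lambda_1/\lambda_p\le K$.
\end{itemize}
Condition (C2) holds when the entries of $Z_i$ are i.i.d.\ from a fixed standardized distribution with a finite fourth moment; the bound on $\|W\|$ is then the theorem of Yin, Bai and Krishnaiah (1988). Independence of the entries is not otherwise used. We take $q=\lfloor\tau\min(n,p)\rfloor$ for an arbitrary fixed $\tau\in(0,1)$.

\begin{defn}
An \emph{oracle rank} $r^*$ is a minimizer of $L(r)$ over $0\le r\le q$. A rank estimator $\hat r$ is \emph{efficient} if $L(\hat r)\le\{1+o_P(1)\}L(r^*)$.
\end{defn}

\noindent The oracle knows both $\Sigma$ and the sample, so no rule for choosing among these fits can do better.

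\begin{rmk}
Ranks proportional to $p$ must be allowed. Suppose that half of the $\lambda_j$ equal $2$, the others equal $1$, $\tau>1/2$, and $c$ is small. Since $\|S_n-\Sigma\|$ is of order $\sqrt c$, the loss $L(p/2)$ is at most of order $cp$. On the other hand, $\|\hat\Sigma_r-\Sigma\|_F^2\ge p/8$ for every $r\le p/4$. Hence $r^*>p/4$ with probability tending to one.
\end{rmk}

\subsection{Efficiency of CGIC}

The first result says that CGIC estimates the whole realized loss curve, up to the constant $\ln|\Sigma|$.

\begin{thm}\label{thm.uniform}
Assume (C1)--(C3), and let $e_n=\max_{r\le q}\big|\cgic(r)-\ln|\Sigma|-L(r)\big|$.
\begin{itemize}
\item[(i)] $e_n=o_P(p)$.
\item[(ii)] If the data are Gaussian, then $e_n=O_P(n^\varepsilon)$ for every $\varepsilon>0$. Consequently,
\[
L(\hat r_\cgic)\le L(r^*)+O_P(n^\varepsilon).
\]
\end{itemize}
\end{thm}

\noindent A local form of the Ledoit--P\'ech\'e identity with comparable precision is proved by Latimer and Robinson (2023) under regularity conditions on the spectrum. Part (ii) needs none, since its proof compares two empirical quantities and never solves the Mar\v cenko--Pastur equation.

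Theorem~\ref{thm.uniform} does not imply efficiency. The smallest loss is bounded in the simple spiked model, and it can grow at any rate up to $p$. The main theorem covers all these cases.

\begin{thm}\label{thm.eff}
Assume (C1)--(C3). Then $\hat r_\cgic$ is efficient:
\[
L(\hat r_\cgic)\le\{1+o_P(1)\}\min_{0\le r\le q}L(r).
\]
\end{thm}

\noindent Some features of this result are listed below.
\begin{itemize}
\item The sequence of covariance matrices is arbitrary, so the convergence is uniform over all $\Sigma$ satisfying (C3).
\item There may be any number of spikes. They may be tied, and they may lie above, below or at the phase transition.
\item No assumption on the spacings of the sample eigenvalues is needed. An individual $\hat d_j$ can be inaccurate inside a tight cluster. The proof uses a deterministic inequality (Lemma~\ref{lem.bessel}) to show that such errors can only raise the criterion, and then shows that they average out near the oracle rank.
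\end{itemize}

\subsection{The case of the simple spiked covariance model}\label{sec.simple}

Let $F_c$ be the Mar\v cenko--Pastur distribution, with upper edge $b=(1+\sqrt c)^2$, and let $\psi(\lambda)=\lambda+c\lambda/(\lambda-1)$. Each $x\ge b$ equals $\psi(\lambda)$ for a unique $\lambda\ge1+\sqrt c$. Define
\begin{equation}\label{gdelta}
g(x)=1+c\int\frac{t}{x-t}\,dF_c(t)=\frac x\lambda,\qquad \delta(x)=\frac{x}{g(x)^2},
\end{equation}
and put $g(x)=g(b)$ for $x<b$. Note that $\delta(b)=1$. For $x\ge b$, $\delta(x)$ is the familiar limiting out-of-sample variance of a spike (Paul, 2007; Donoho, Gavish and Johnstone, 2018). Finally, let
\begin{equation}\label{J}
\pi(x)=(x-1)\{1-g(x)^{-2}\},\qquad J(x)=\ln x-(x-1)+\pi(x)=\ln x-\Big(1-\frac1x\Big)\delta(x).
\end{equation}

The function $J$ has exactly one zero $x^*$ in $[b,\infty)$. It is positive on $[b,x^*)$ and negative beyond $x^*$. Indeed, $J(b)>0$, $J(x)\to-\infty$, and $J(x)$ has the sign of $x\ln x/(x-1)-\delta(x)$. The first term has derivative less than $1/x$, while $\delta'(x)\ge\delta(x)/x\ge1/x$ because $g$ decreases. Define $\lambda^*>1+\sqrt c$ by $\psi(\lambda^*)=x^*$.

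\begin{thm}\label{thm.simple}
Assume (C1)--(C2). Let $\lambda_1\ge\cdots\ge\lambda_k>1$ be fixed and $\lambda_j=1$ for $j>k$. Put $x_j=\psi\{\max(\lambda_j,1+\sqrt c)\}$.
\begin{itemize}
\item[(i)] For each fixed $j\ge1$, $L(j)-L(j-1)\to J(x_j)$ in probability.
\item[(ii)] If no $\lambda_j$ equals $\lambda^*$, then $P\big(\hat r_\cgic=r^*=\#\{j:\lambda_j>\lambda^*\}\big)\to1$.
\item[(iii)] Let $k=1$. For every $c$, there is an interval of values of $\lambda_1$ for which neither GIC nor BIC is efficient. The same holds for AIC unless $\pi(x^*)=2c$.
\end{itemize}
\end{thm}

\noindent By (i), the correct price of a component with sample eigenvalue $x$ is $\pi(x)$. AIC charges $2c$. GIC charges $2(x-1)\{g(x)-1\}$, which is too large by the factor $2g(x)^2/\{1+g(x)\}$. By (ii), CGIC also counts the spikes consistently under a strictly weaker signal condition than GIC. For $c=1$, a component is worth keeping when $\lambda_j>\lambda^*\approx2.92$. The corresponding thresholds of AIC and GIC are approximately $3.01$ and $4.21$.

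\section{Concluding Discussions}

The results locate GIC within the KL principle. Its penalty is the right bias correction for Gaussian data when $p/n\to0$. When $p$ is proportional to $n$, it should be replaced by the penalty in (\ref{cgic}), and the selected fit is then asymptotically as good as the best PCA fit.

The theory has three limitations.
\begin{itemize}
\item CGIC targets prediction. It discards detectable spikes in $(1+\sqrt c,\lambda^*)$, and it keeps bulk components when they lower the loss. It is not a general estimator of the number of spikes.
\item Efficiency is proved only for $p/n\to c\in(0,\infty)$. For $p/n\to0$, Theorem~\ref{thm.bias} controls the bias of GIC but not the loss at the selected rank.
\item We assume a known mean, and (C3) excludes diverging spikes.
\end{itemize}
It would also be of interest to know whether the excess loss in Theorem~\ref{thm.uniform}(ii) can be made to tend to zero.

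\section*{References}
\begin{description}
\item Bai, Z.D., Choi, K.P. and Fujikoshi, Y. (2018). Consistency of AIC and BIC in estimating the number of significant components in high-dimensional principal component analysis. {\it Annals of Statistics}, 46, 1050--1076.
\item Bai, Z.D. and Silverstein, J.W. (2010). {\it Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer.
\item Benaych-Georges, F. and Nadakuditi, R.R. (2011). The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. {\it Advances in Mathematics}, 227, 494--521.
\item Davidson, K.R. and Szarek, S.J. (2001). Local operator theory, random matrices and Banach spaces. In {\it Handbook of the Geometry of Banach Spaces}, Vol.~1, 317--366. North-Holland.
\item Ding, X., Hu, Y. and Xie, J. (2026). Bias-corrected multiplier bootstrap inference for spectral edges of large covariance matrices. arXiv:2607.08089.
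\item Donoho, D., Gavish, M. and Johnstone, I. (2018). Optimal shrinkage of eigenvalues in the spiked covariance model. {\it Annals of Statistics}, 46, 1742--1778.
\item Donoho, D., Gavish, M. and Romanov, E. (2023). ScreeNOT: exact MSE-optimal singular value thresholding in correlated noise. {\it Annals of Statistics}, 51, 122--148.
\item Efron, B. (2004). The estimation of prediction error: covariance penalties and cross-validation. {\it Journal of the American Statistical Association}, 99, 619--632.
\item Haff, L.R. (1979). An identity for the Wishart distribution with applications. {\it Journal of Multivariate Analysis}, 9, 531--544.
\item Hung, H., Huang, S.-Y. and Ing, C.-K. (2020). A generalized information criterion for high-dimensional PCA rank selection. arXiv:2004.13914.
\item Jeannin, H., Vallet, P., Bouchard, F., Ginolhac, G. and Giremus, A. (2026). A new approach for estimating the number of spikes in high-dimensional Gaussian models. arXiv:2610.18059.
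\item Konishi, S. and Kitagawa, G. (1996). Generalised information criteria in model selection. {\it Biometrika}, 83, 875--890.
\item Latimer, V. and Robinson, B.D. (2023). The local Ledoit--P\'ech\'e law. arXiv:2302.13708.
\item Ledoit, O. and P\'ech\'e, S. (2011). Eigenvectors of some large sample covariance matrix ensembles. {\it Probability Theory and Related Fields}, 151, 233--264.
\item Ledoit, O. and Wolf, M. (2020). Analytical nonlinear shrinkage of large-dimensional covariance matrices. {\it Annals of Statistics}, 48, 3043--3065.
\item Li, K.-C. (1987). Asymptotic optimality for $C_p$, $C_L$, cross-validation and generalized cross-validation: discrete index set. {\it Annals of Statistics}, 15, 958--975.
\item Mestre, X. (2008). Improved estimation of eigenvalues and eigenvectors of covariance matrices using their sample estimates. {\it IEEE Transactions on Information Theory}, 54, 5113--5129.
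\item Nualart, D. (2006). {\it The Malliavin Calculus and Related Topics}, 2nd ed. Springer.
\item Paul, D. (2007). Asymptotics of sample eigenstructure for a large dimensional spiked covariance model. {\it Statistica Sinica}, 17, 1617--1642.
\item Shibata, R. (1981). An optimal selection of regression variables. {\it Biometrika}, 68, 45--54.
\item Yin, Y.Q., Bai, Z.D. and Krishnaiah, P.R. (1988). On the limit of the largest eigenvalue of the large dimensional sample covariance matrix. {\it Probability Theory and Related Fields}, 78, 509--521.
\end{description}

\appendix
\section{Appendix: Proofs}

We write $l_j=\hat\lambda_j$ and $S=S_n$. The $p\times n$ matrices with columns $Z_i$ and $X_i$ are $Z$ and $X=\Sigma^{1/2}Z$. The Euclidean norm of a vector is $|\cdot|$.

\subsection{Proof of Theorem~\ref{thm.bias}}

Let $\rho_j=d_j/l_j$ and $\widetilde b=\sum_{j\le\ell}t_{j\ell}(\rho_j+\rho_\ell)/2$. All $t_{j\ell}$ are nonnegative. Let $\underline w$ be the least eigenvalue of $W$. Since $1/\rho_j$ is the Rayleigh quotient of $W$ at $\Sigma^{1/2}\hat\gamma_j$,
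\begin{equation}\label{rho}
\underline w\le1/\rho_j\le\|W\|,\qquad |\hat b_r^\gic-\widetilde b|\le\|W-I\|\,\widetilde b .
\end{equation}

Regard $\Phi=\ln|\hat\Sigma_r|$ as a function of $Z$. Its derivative in $l_j$ is $\omega_j=1/l_j$ for $j\le r$ and $\omega_j=1/\hat\sigma_r^2$ for $j>r$. Hence $\nabla\Phi=\frac2n\Sigma^{1/2}\hat\Sigma_r^{-1}X$. Using $\sum_j\omega_jl_j=p$, we get
\begin{equation}\label{gradbounds}
\langle Z,\nabla\Phi\rangle=2p,\qquad
\|\nabla\Phi\|_F^2=\frac4n\sum_j\rho_j(\omega_jl_j)^2\le\frac{4p^2}{n\underline w},\qquad
\tr(\hat\Sigma_r^{-1}\Sigma)\le\frac p{\underline w}.
\end{equation}
Where the $l_j$ are distinct, the second derivative of $\Phi$ with respect to $S$ in a direction $H$, written in the basis $\hat\gamma_j$, is
\[
\sum_{j,\ell}\frac{\partial\omega_j}{\partial l_\ell}H_{jj}H_{\ell\ell}+2\sum_{j<\ell}\frac{\omega_j-\omega_\ell}{l_j-l_\ell}H_{j\ell}^2 .
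\]
Let $H$ run over the partial derivatives of $S$ with respect to the entries of $Z$. Then $\sum H_{jj}^2=4d_jl_j/n$. For $j\ne\ell$, we have $\sum H_{jj}H_{\ell\ell}=0$ and $\sum H_{j\ell}^2=(d_jl_\ell+d_\ell l_j)/n$. The Laplacian of $S$ is $2\Sigma$. Since $t_{jj}=-l_j^2\,\partial\omega_j/\partial l_j$ and $t_{j\ell}=l_jl_\ell(\omega_\ell-\omega_j)/(l_j-l_\ell)$, the Laplacian of $\Phi$ is $2\,\tr(\hat\Sigma_r^{-1}\Sigma)-4\widetilde b/n$. Gaussian integration by parts therefore gives
\begin{equation}\label{ibp}
E(\chi\widetilde b)=\frac n2E\big[\chi\{\tr(\hat\Sigma_r^{-1}\Sigma)-p\}\big]+\frac n4E\langle\nabla\chi,\nabla\Phi\rangle
\end{equation}
for every Lipschitz $\chi\ge0$ with compact support in $\{\underline w>0,\ l_r>l_{r+1}\}$, where $\Phi$ is smooth. (The second restriction is void if $r=0$.)

We remove the support restrictions with cutoffs that increase to one, using monotone convergence on the left of (\ref{ibp}). Within $\{\underline w>0\}$, the set $\{l_r=l_{r+1}\}$ is semialgebraic of codimension two. Its $\epsilon$-neighborhood has volume $O(\epsilon^2)$ on compact sets, so a cutoff with gradient $O(1/\epsilon)$ contributes $O(\epsilon)$. By (\ref{gradbounds}), a cutoff at $\underline w^{1/2}\asymp\epsilon$ contributes $O\{E(\chi\underline w^{-1};\underline w\le4\epsilon^2)\}$. This tends to zero whenever $E(\chi/\underline w)<\infty$. A cutoff at large $\|Z\|_F$ is handled by dominated convergence. Since $E(1/\underline w)\le E\,\tr(W^{-1})<\infty$ for $n\ge p+2$, we may take $\chi=1$. This proves (i).

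For (ii), the singular values of $Z$ lie within $\sqrt p+u$ of $\sqrt n$ with probability at least $1-2e^{-u^2/2}$ (Davidson and Szarek, 2001, Theorem II.13). Thus $P(\|W-I\|>t)\le n^{-10}$ for $t=C_0\{(p+\ln n)/n\}^{1/2}$ with an absolute $C_0$, and $E\|W\|^4\le C$. The diagonal entries of $W^{-1}$ are distributed as $n/\chi^2_{n-p+1}$, so $E(\underline w^{-4})\le Cp^4$. Apply (\ref{ibp}) with $\chi=(\|W-I\|-t)_+$, for which $\|\nabla\chi\|_F\le2(\|W\|/n)^{1/2}$. By (\ref{gradbounds}) and H\"older's inequality,
\[
E(\chi\widetilde b)\le np\,E\big\{(1+\|W\|)\underline w^{-1};\ \|W-I\|>t\big\}\le Cn^{-2}.
\]
Now (\ref{rho}) gives $|E(\hat b_r^\gic)-B_r|\le tB_r+Cn^{-2}$. Finally, $\hat b_r^\gic\ge\sum_{j>r}t_{jj}\ge1$, so $B_r\ge E(1/\|W\|)\ge1/C$. \qed

\subsection{Preliminaries for Theorems~\ref{thm.uniform}--\ref{thm.simple}}

Both $L(r)$ and $\cgic(r)-\ln|\Sigma|$ are unchanged when the data are rescaled. We normalize so that $\tr\,\Sigma=p$, and then $K^{-1}\le\lambda_j\le K$. From now on, $C$ denotes constants that depend only on $(c,K,\tau)$, and ``w.h.p.'' means with probability tending to one. For $z=x+i\eta$ with $\eta>0$, put
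\[
R=(S-z)^{-1},\qquad \Theta(z)=\frac1n\tr(\Sigma R),\qquad g_0(z)=1-\frac1n\tr(SR),\qquad \mathcal E(z)=g_0(z)\{1+\Theta(z)\}-1 .
\]
Let $G=(W-z)^{-1}$ and $m(z)=\int(t-z)^{-1}dF_c(t)$. The next lemma is standard (Bai and Silverstein, 2010; Ledoit and P\'ech\'e, 2011). We include a proof to cover (C2).

\begin{lem}\label{lem.global}
(a) $\mathcal E(z)\to0$ in probability, uniformly on compact subsets of the upper half-plane.

(b) For fixed $z$, there are numbers $m_n\to m(z)$ such that $E|u^\top Gu'-m_nu^\top u'|^2=O(1/n)$, uniformly over unit vectors $u,u'$. The spectral distribution of $W$ converges to $F_c$ in probability.
\end{lem}

\begin{proof}
Let $R_i$ be the resolvent of $S-X_iX_i^\top/n$ and $\beta_i=(1+X_i^\top R_iX_i/n)^{-1}$. Then $|\beta_i|\le|z|/\eta$, $RX_i=\beta_iR_iX_i$ and $g_0=\frac1n\sum_i\beta_i$. Thus
\[
\mathcal E=\frac1n\sum_i\beta_i\big(\Theta-X_i^\top R_iX_i/n\big).
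\]
Each bracket is $O(n^{-1/2})$ in $L^2$, by (C2) and because $R-R_i$ has rank one. The function $\mathcal E$ is analytic, with a deterministic bound on compact sets. This gives (a).

For (b), use the same notation with $\Sigma=I$. Condition (C2) bounds the fourth moments of linear forms in $Z_i$. Hence $u^\top(G-G_i)u'=-\beta_i(u^\top G_iZ_i)(Z_i^\top G_iu')/n$ is $O(1/n)$ in $L^2$. By the Efron--Stein inequality, $u^\top Gu'$ and $\tr\,G/n$ have variance $O(1/n)$. So $\beta_i-\bar\beta=O(n^{-1/2})$ in $L^2$, where $\bar\beta=(1+E\,\tr\,G/n)^{-1}$. Taking expectations in $I+zG=\frac1n\sum_i\beta_iZ_iZ_i^\top G_i$ gives
\[
(\bar\beta-z)E(u^\top Gu')=u^\top u'+O(n^{-1/2}).
\]
As $\im\bar\beta\le0$, the bound holds with $m_n=(\bar\beta-z)^{-1}$. It follows that $\tr\,G/p-m_n\to0$ in $L^2$. Every limit point of $m_n$ therefore solves $m=\{(1+cm)^{-1}-z\}^{-1}$ in the upper half-plane, and so equals $m(z)$.
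\end{proof}

Each $l_j$ is within a factor $K$ of the $j$th eigenvalue of $W$. Hence there are constants $0<a<A$ such that, w.h.p.,
\begin{equation}\label{event}
a\le\hat\sigma_q^2\le l_{q+1}\le l_1\le A .
\end{equation}
We work on this event, except when computing moments. On it, the spectra of $\hat\Sigma_r$ and $\Sigma$ lie in a fixed compact subset of $(0,\infty)$, so
\begin{equation}\label{frob}
C^{-1}\|\hat\Sigma_r-\Sigma\|_F^2\le L(r)\le C\|\hat\Sigma_r-\Sigma\|_F^2,\qquad r\le q .
\end{equation}
Expanding $\tr\{\hat\Sigma_r^{-1}(\Sigma-S)\}$ gives
\begin{equation}\label{Lident}
L(r)+\ln|\Sigma|=\ln|\hat\Sigma_r|+\sum_{j\le r}\Big(\frac1{\hat\sigma_r^2}-\frac1{l_j}\Big)(l_j-d_j)+\frac{\tr(\Sigma-S)}{\hat\sigma_r^2},
\end{equation}
and $\tr(\Sigma-S)=O_P(1)$ by (C2).

The eigenvalues of (\ref{downdate}) interlace: $l_{j+1}\le\theta_j\le l_j$. Let $v_r$ be $v$ with all entries after the $r$th set to zero, and let
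\[
g_r(x)=1+\frac1n\sum_{\ell>r}\frac{l_\ell}{x-l_\ell},\qquad x>l_{r+1}.
\]

\begin{lem}\label{lem.bessel}
Let $r\le q$. If $\theta_j>l_{r+1}$, then $(v_r^\top w_j)^2=g_r(\theta_j)^2\hat d_j$. Moreover, for every $\epsilon>0$,
\begin{equation}\label{bessel}
\sum_{j\le r}g_r(l_j+\epsilon)^2\,\hat d_j\le\sum_{j\le r}l_j .
\end{equation}
\end{lem}

\begin{proof}
The eigenvector equation is $(\hat\Lambda-\theta_j)w_j=(v^\top w_j)v/n$. If $\theta_j>l_{r+1}$, solving it for the entries of $w_j$ after the $r$th gives $v_r^\top w_j=g_r(\theta_j)\,v^\top w_j$. If $\theta_j=l_{r+1}$, its $(r+1)$th row gives $\hat d_j=0$. One of these cases holds for each $j\le r$. Since $g_r$ is positive and decreasing, the left side of (\ref{bessel}) is at most $\sum_j(v_r^\top w_j)^2=|v_r|^2$.
\end{proof}

On (\ref{event}) we have $g_r(l_j+1)\ge1+(p-r)a/\{n(A+1)\}\ge1+1/C$ for $j\le r$. Thus (\ref{bessel}) implies
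\begin{equation}\label{crude}
\sum_{j\le r}\hat d_j\le Ar,\qquad \sum_{j\le r}(l_j-\hat d_j)\ge r/C,\qquad r\le q .
\end{equation}

\subsection{Proof of Theorem~\ref{thm.uniform}}

\begin{lem}\label{lem.smooth}
Let $0<\kappa<1/4$. Suppose that (\ref{event}) holds and that $|\mathcal E(x+i\eta)|\le\kappa/\eta$ for $a\le x\le2A$ and $2\kappa\le\eta\le1$. Then
\[
\max_{r\le q}\Big|\sum_{j\le r}(d_j-\hat d_j)\Big|\le Cn\kappa\ln^2(1/\kappa).
\]
\end{lem}

\begin{proof}
The function $\Theta$ is the Stieltjes transform of the measure $\nu$ with masses $d_j/n$ at $l_j$. Let $\hat\nu$ have masses $\hat d_j/n$ at $\theta_j$. Both measures have mass at most $C$ and no mass above $A$. By the Sherman--Morrison formula, the Stieltjes transform of $\hat\nu$ is
\[
\hat\Theta(z)=\frac1nv^\top(\widetilde\Lambda-z)^{-1}v=\frac1{g_0(z)}-1,\qquad\text{so}\qquad \Theta-\hat\Theta=\frac{\mathcal E}{g_0}.
\]

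In the stated region, $\frac12\le|g_0(1+\Theta)|\le\frac32$. Let $N$ be the number of $l_j$ in $[x-\eta,x+\eta]$. For $\eta\le a/2$, both $\im\Theta$ and $|\im g_0|$ are at least $N/(Cn\eta)$. Therefore $N\le Cn\eta$, and this bound is trivial for $\eta>a/2$. Summing over dyadic distances from $x$ gives $|\Theta|\le Ch$, where $h=\ln(1/\kappa)$. It follows that, throughout the region,
\[
1/|g_0|\le Ch,\qquad |\hat\Theta|\le Ch,\qquad |\Theta-\hat\Theta|\le Ch\kappa/\eta .
\]
In particular, $\nu$ and $\hat\nu$ give mass at most $Ch\eta$ to $[x-\eta,x+\eta]$.

Fix $x\in[a,A]$ and let $\eta_0=2\kappa$. Cauchy's theorem on the rectangle $[x,2A]\times[\eta_0,1]$ gives
\[
\Big|\int_x^{2A}(\Theta-\hat\Theta)(t+i\eta_0)\,dt\Big|\le C\kappa h^2 .
\]
Integrating the Poisson kernel and summing dyadically once more,
\[
\Big|\frac1\pi\int_x^{2A}\im\Theta(t+i\eta_0)\,dt-\nu([x,\infty))\Big|\le C\eta_0+C\int\frac{\eta_0\,d\nu(s)}{|s-x|+\eta_0}\le C\kappa h^2 ,
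\]
and the same holds for $\hat\nu$. Thus $|(\nu-\hat\nu)([x,\infty))|\le C\kappa h^2$. The atoms at $x$ have mass at most $C\kappa h$.

Take $x=l_{r+1}$. Then $\frac1n\sum_{j\le r}d_j$ lies between $\nu((x,\infty))$ and $\nu([x,\infty))$. By interlacing, the same is true for $\hat d_j$ and $\hat\nu$. The lemma follows.
\end{proof}

The weights $1/\hat\sigma_r^2-1/l_j$, $j\le r$, lie in $[0,1/a]$ and decrease in $j$. Comparing (\ref{cgic}) with (\ref{Lident}) and summing by parts, we find
\begin{equation}\label{en}
e_n\le\frac1a\max_{r\le q}\Big|\sum_{j\le r}(d_j-\hat d_j)\Big|+O_P(1).
\end{equation}
By Lemma~\ref{lem.global}(a), the hypothesis of Lemma~\ref{lem.smooth} holds w.h.p.\ for each fixed $\kappa$. Hence
\begin{equation}\label{op}
\max_{r\le q}\Big|\sum_{j\le r}(d_j-\hat d_j)\Big|=o_P(p),
\end{equation}
which proves (i).

For (ii), let $Z$ be Gaussian, $a\le x\le2A$ and $1/n\le\eta\le1$. We use Meyer's inequality (Nualart, 2006, Section~1.5). For a smooth vector field $\xi$ and $1<k<\infty$, it states that
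\[
\big\|\langle Z,\xi\rangle-{\rm div}\,\xi\big\|_{L^k}\le C_k\big(\big\|\,\|\xi\|_F\big\|_{L^k}+\big\|\,\|\nabla\xi\|_{HS}\big\|_{L^k}\big),
\]
where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm and $C_k$ does not depend on the dimension. Apply it to the real and imaginary parts of $\xi=\frac1n\Sigma^{1/2}RX$. The derivative of $\xi$ in the direction $H$ is
\[
\frac1nMHN-\xi H^\top\xi,\qquad M=\Sigma^{1/2}R\Sigma^{1/2},\quad N=I_n-\frac1nX^\top RX .
\]
Thus ${\rm div}\,\xi=n\Theta g_0-\tr(\xi^\top\xi)$. Also $\langle Z,\xi\rangle=n(1-g_0)$, so
\[
n\mathcal E=\tr(\xi^\top\xi)-\{\langle Z,\xi\rangle-{\rm div}\,\xi\}.
\]

Let $Y=\|R\|_F^2/n$. The matrix $N$ is normal, and its eigenvalues are of the form $-z/(l_j-z)$ or $1$. Hence $\|M\|_F^2$ and $\|N\|_F^2$ are at most $Cn(1+Y)$. Moreover $\|\xi\|_F^2\le\frac Kn\sum_jl_j/|l_j-z|^2\le C(1+Y)$. It follows that $\|\nabla\xi\|_{HS}\le C(1+Y)$ and
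\[
\|n\mathcal E\|_{L^k}\le C_k(1+\|Y\|_{L^k}).
\]
Next, $\im\Theta\ge\eta Y/K$. Discarding the terms with $l_j<a/2$ gives $|\im g_0|\ge\frac a2(\eta Y-C)$. The product of these two imaginary parts is at most $1+|\mathcal E|$, so $\eta Y\le C(1+|\mathcal E|)^{1/2}$. We conclude that $\|\mathcal E\|_{L^k}\le C_k(1+\|\mathcal E\|_{L^k}^{1/2})/(n\eta)$. Since $n\eta\ge1$ and $\mathcal E$ is bounded, this gives
\[
\|\mathcal E(z)\|_{L^k}\le C_k/(n\eta)\qquad\text{for every }k>1 .
\]
In this region $\mathcal E$ has a deterministic Lipschitz constant that is polynomial in $n$. Markov's inequality on a grid of polynomial size shows that the hypothesis of Lemma~\ref{lem.smooth} holds w.h.p.\ with $\kappa=n^{-1+\varepsilon/2}$, for any $\varepsilon\in(0,1)$. By (\ref{en}), $e_n=O_P(n^\varepsilon)$. Finally, $L(\hat r_\cgic)\le L(r^*)+2e_n$. \qed

\subsection{Proof of Theorem~\ref{thm.eff}}

Write $\hat r=\hat r_\cgic$ and $\Delta=\|\Sigma-I\|_F^2$. Since $\tr\,\Sigma=p$, the identity is the scalar matrix nearest to $\Sigma$. Also $\|\hat\Sigma_r-\hat\sigma_r^2I\|_F^2\le A^2r$. For $j\le r$, the number $l_j-d_j$ is a diagonal entry of $\hat\Sigma_r-\Sigma$ in the basis $\hat\gamma_j$. Hence (\ref{frob}) gives
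\begin{equation}\label{two}
\Delta\le C\{L(r)+r\},\qquad \sum_{j\le r}(l_j-d_j)\le C\sqrt{rL(r)} .
\end{equation}
By (\ref{crude}) and (\ref{op}), the last sum is at least $r/C-o_P(p)$. Therefore
\begin{equation}\label{coarse}
r+\Delta\le CL(r)+o_P(p),\qquad\text{uniformly in }r\le q .
\end{equation}

By passing to subsequences, we may assume that $\Delta/p$ converges. If the limit is positive, (\ref{coarse}) shows that $L(r^*)$ is of order $p$, and Theorem~\ref{thm.uniform}(i) completes the proof.

Assume from now on that $\Delta=o(p)$. Then $L(0)=o_P(p)$ by (\ref{frob}). Theorem~\ref{thm.uniform}(i) and (\ref{coarse}) show that $\hat r$ and $r^*$ are $o_P(p)$. Choose integers $q_n=o(p)$ with $q_n/(1+\Delta)\to\infty$ such that $\hat r,r^*\le q_n$ w.h.p. Since $\|S-W\|_F^2=o_P(p)$, the spectral distribution of $S$ converges to $F_c$. In particular, $l_{q_n}\ge b-o_P(1)$.

In the rest of the proof, $r\le q_n$. The notation $o_P(r+\Delta)$ means a quantity bounded by $\epsilon_n(r+\Delta)$ for all such $r$, where $\epsilon_n\to0$ in probability.

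\medskip\noindent\textbf{Step 1: the out-of-sample variances.} We show that, for each fixed $\epsilon\in(0,1)$,
\begin{equation}\label{eth}
\sum_{j\le r}|d_j-\delta(l_j)|=o_P(r+\Delta),\qquad \#\{j:l_j>b+\epsilon\}\le C\epsilon^{-2}\Delta\quad\text{w.h.p.}
\end{equation}
Let $D=I-\Sigma^{-1}$ and $u_j=\Sigma^{1/2}\hat\gamma_j$. Then $\|D\|\le C$, $\|D\|_F^2\le C\Delta$, and
\begin{equation}\label{uj}
(W-l_j)u_j=-l_jDu_j,\qquad |u_j|^2=d_j,\qquad u_j^\top Du_j=d_j-1,\qquad \sum_ju_ju_j^\top=\Sigma .
\end{equation}
We may assume that $\|W\|\le b+\epsilon/2$.

For a continuous $f$ on $[0,b+1]$, put $\bar f=\int f\,dF_c$ and $T_f=D\{f(W)-\bar fI\}D$. Applying Lemma~\ref{lem.global}(b) in an eigenbasis of $D$ gives $E\|D(G-m_nI)D\|_F^2=O(\Delta^2/n)$. So $\|T_f\|_F^2=o_P(\Delta)$ when $f(t)=(t-z)^{-1}$. The real and imaginary parts of these functions span a dense subspace, and $\|T_f\|_F^2\le C\Delta\sup|f|^2$. A finite net therefore gives, for every compact family $\mathcal F$ of continuous functions,
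\begin{equation}\label{zeta}
\sum_j\zeta_j^2=o_P(\Delta),\qquad \zeta_j=\sup_{f\in\mathcal F}|T_fu_j| .
\end{equation}
Here we used $\sum_j|T_fu_j|^2\le K\|T_f\|_F^2$ at the points of the net. The approximation error is controlled by $|T_fu_j|\le C\sup|f|\,|Du_j|$ and $\sum_j|Du_j|^2\le C\Delta$. Take $\mathcal F$ to consist of $f_0(t)=\{(t-b)^2+\epsilon^2\}^{-1}$ and the functions $\{\min(t,b+\epsilon/2)-x\}^{-k}$, for $k=1,2$ and $b+\epsilon\le x\le A$.

Suppose first that $|l_j-b|\le\epsilon$. Then $(t-l_j)^2f_0(t)\le2$, so (\ref{uj}) gives $u_j^\top Df_0(W)Du_j\le C$. Hence $\bar f_0|Du_j|^2\le C(1+\zeta_j)$. The square-root edge of $F_c$ gives $\bar f_0\ge\epsilon^{-1/2}/C$. Thus
\[
|d_j-1|\le C|Du_j|\le C\epsilon^{1/4}(1+\zeta_j).
\]
Also $\delta(l_j)$ is close to $\delta(b)=1$ when $\epsilon$ is small.

Suppose next that $x=l_j>b+\epsilon$. Then $u_j=-x(W-x)^{-1}Du_j$. This implies $|Du_j|\ge\epsilon/C$, which proves the count in (\ref{eth}). With (\ref{uj}), it also implies
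\[
d_j-1=-xm(x)|Du_j|^2+O(\zeta_j),\qquad d_j=x^2m'(x)|Du_j|^2+O(\zeta_j).
\]
The derivative $\{xm(x)\}'=\int t(t-x)^{-2}dF_c(t)$ is at least $1/C$. Eliminating $|Du_j|^2$ gives $d_j=1-m(x)/\{xm(x)\}'+O(\zeta_j)$. For $x=\psi(\lambda)$, the equation for $m$ yields $m(x)=-1/(\lambda-1+c)$ and $\{xm(x)\}'=1/\{(\lambda-1)^2-c\}$. Hence
\[
d_j=\frac{\lambda(\lambda-1)}{\lambda-1+c}+O(\zeta_j)=\delta(x)+O(\zeta_j).
\]

These two cases cover all $j\le q_n$ w.h.p. Sum over $j\le r$, use (\ref{zeta}) and the Cauchy--Schwarz inequality, and let $\epsilon\downarrow0$. This proves (\ref{eth}).

\medskip\noindent\textbf{Step 2: the loss curve.} Uniformly in $r\le q_n$, we have $\hat\sigma_r^2=1+o_P(1)$ and $|\hat\sigma_r^2-\hat\sigma_0^2|\le Cr/p$. Also $(p-r)(\hat\sigma_r^2-\hat\sigma_0^2)=-\sum_{j\le r}(l_j-\hat\sigma_0^2)$, so
\[
\ln|\hat\Sigma_r|-\ln|\hat\Sigma_0|=\sum_{j\le r}\{\ln l_j-(l_j-1)\}+o_P(r).
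\]
Substitute this into (\ref{Lident}) and (\ref{cgic}), and use (\ref{eth}) and (\ref{crude}). We obtain
\begin{align}
L(r)-L(0)&=\sum_{j\le r}J(l_j)+o_P(r+\Delta),\label{Lexp}\\
\cgic(r)-\cgic(0)&=\sum_{j\le r}\Big\{\ln l_j-\Big(1-\frac1{l_j}\Big)\hat d_j\Big\}+o_P(r).\label{Cexp}
\end{align}
Since $g\ge1+1/C$ on $[0,A]$, (\ref{eth}) also gives $\sum_{j\le r}(l_j-d_j)\ge r/C-o_P(r+\Delta)$. With (\ref{two}), this yields $r\le C\sqrt{rL(r)}+o_P\{r+L(r)\}$. So, w.h.p.,
\begin{equation}\label{fine}
r+\Delta\le CL(r)\qquad\text{for all }r\le q_n .
\end{equation}

\medskip\noindent\textbf{Step 3: the criterion is never too small.} For $j\le r\le q_n$ and fixed $\epsilon>0$, we have w.h.p.
\[
g_r(l_j+\epsilon)\ge1+\frac1n\sum_{\ell>q_n}\frac{\min(l_\ell,b)}{l_j+\epsilon-\min(l_\ell,b)}=g(l_j+\epsilon)+o_P(1),
\]
uniformly in $j$ and $r$. As $g$ is uniformly continuous, (\ref{bessel}) and (\ref{crude}) imply
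\[
\sum_{j\le r}g(l_j)^2\hat d_j\le\sum_{j\le r}l_j+o_P(r).
\]
The weights $(1-1/l_j)/g(l_j)^2$, $j\le q_n$, lie in $[0,1]$ and decrease in $j$. Summation by parts therefore gives $\sum_{j\le r}(1-1/l_j)\hat d_j\le\sum_{j\le r}(1-1/l_j)\delta(l_j)+o_P(r)$. By (\ref{Cexp}),
\begin{equation}\label{lower}
\cgic(r)-\cgic(0)\ge\sum_{j\le r}J(l_j)-o_P(r).
\end{equation}

\medskip\noindent\textbf{Step 4: the criterion is accurate near the optimum.} Let $x_0=(b+x^*)/2$ and $s=\#\{j:l_j>x_0\}$. By (\ref{eth}), $s\le C\Delta\le q_n$ w.h.p. We claim that, for every continuous $f$ that vanishes on $(-\infty,x^*]$,
\begin{equation}\label{average}
\sum_jf(l_j)\hat d_j=\sum_jf(l_j)\delta(l_j)+o_P(s).
\end{equation}
Only $j\le s$ contribute, and the same is true with $\theta_j$ in place of $l_j$. Ky Fan's principle gives $\sum_{j\le s}(l_j-\theta_j)\le|v_s|^2/n=o_P(1)$, and each term of this sum is nonnegative. By (\ref{crude}), we may thus replace $f(l_j)$ by $f(\theta_j)$ on the left of (\ref{average}).

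Since $l_\ell\le x_0$ for $\ell>s$, we have $g_s\to g$ in probability, uniformly on $[x^*,\infty)$. Put $h=f/g^2$. Lemma~\ref{lem.bessel} then gives
\[
\sum_jf(\theta_j)\hat d_j=\sum_jh(\theta_j)(v_s^\top w_j)^2+o_P(s)=v_s^\top h(\widetilde\Lambda)v_s+o_P(s).
\]
If $y$ is supported on the first $s$ coordinates, then $|(\widetilde\Lambda-\hat\Lambda)y|\le|v|\,|v_s|\,|y|/n\le C(s/n)^{1/2}|y|$. The matrix $\hat\Lambda$ preserves this support. Hence $|\widetilde\Lambda^kv_s-\hat\Lambda^kv_s|=o_P(|v_s|)$ for each fixed $k$. Approximating $h$ uniformly by polynomials gives $v_s^\top h(\widetilde\Lambda)v_s=\sum_jl_jh(l_j)+o_P(s)$. This is (\ref{average}).

Let $U$ be uniform on $[x^*,x^*+\epsilon]$, with distribution function $\chi$. Average (\ref{Cexp}) over the rank $r=\#\{j:l_j>U\}\le s$, and apply (\ref{average}) with $f(x)=\chi(x)(1-1/x)$. This gives
\[
\cgic(\hat r)-\cgic(0)\le\sum_j\chi(l_j)J(l_j)+o_P(s).
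\]
Put $J_*=\sum_{j:\,l_j>x^*}J(l_j)$. The sum above exceeds $J_*$ by at most $s\sup_{[x^*,x^*+\epsilon]}|J|$. Since $J(x^*)=0$ and $\epsilon$ is arbitrary,
\begin{equation}\label{upper}
\cgic(\hat r)-\cgic(0)\le J_*+o_P(\Delta).
\end{equation}

\medskip\noindent\textbf{Step 5: conclusion.} The function $J$ is positive on $[b-\epsilon,x^*)$ for small $\epsilon$, and negative beyond $x^*$. So $J_*\le\sum_{j\le r^*}J(l_j)$ w.h.p. Using (\ref{Lexp}), (\ref{lower}), (\ref{upper}) and then (\ref{Lexp}) again,
\begin{align*}
L(\hat r)-L(0)&\le\cgic(\hat r)-\cgic(0)+o_P(\hat r+\Delta)\\
&\le J_*+o_P(\hat r+\Delta)\\
&\le L(r^*)-L(0)+o_P(\hat r+r^*+\Delta).
\end{align*}
By (\ref{fine}), the last error is $o_P(1)\{L(\hat r)+L(r^*)\}$. Rearranging proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm.simple}}

We first recall why $l_j\to x_j$ for each fixed $j$, by the determinant argument of Benaych-Georges and Nadakuditi (2011). Write $I-\Sigma^{-1}=VD_0V^\top$, where $V$ has $k$ orthonormal columns and $D_0={\rm diag}(1-1/\lambda_j)$. Outside the spectrum of $W$,
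\[
\det(S-x)=\det\Sigma\cdot\det(W-x)\cdot\det\{I_k+xD_0V^\top(W-x)^{-1}V\}.
\]
By Lemma~\ref{lem.global}(b), (C2) and Vitali's theorem, the last factor converges to $\prod_{j\le k}\{1+xm(x)(1-1/\lambda_j)\}$, locally uniformly off $[0,b]$. The zeros of this limit in $(b,\infty)$ are the points $\psi(\lambda_j)$ with $\lambda_j>1+\sqrt c$. Hurwitz's theorem and the Mar\v cenko--Pastur law give $l_j\to x_j$.

Normalizing the trace rescales $\Sigma$ by $1+O(1/p)$ and leaves $\Delta$ bounded. Part (i) now follows from (\ref{Lexp}).

Suppose that no $\lambda_j$ equals $\lambda^*$, and let $k^*=\#\{j:\lambda_j>\lambda^*\}$. W.h.p., the numbers $J(l_j)$ are negative for $j\le k^*$, positive for $k^*<j\le q_n$, and bounded away from zero. By (\ref{Lexp}), there is an $\epsilon>0$ such that, w.h.p.,
\[
L(r)\ge L(k^*)+\epsilon\qquad\text{for all }r\le q_n,\ r\ne k^* .
\]
If $q_n/p\to0$ slowly enough, (\ref{coarse}) extends this to all $r\le q$. Also $L(k^*)\le L(0)$, which is bounded by a constant w.h.p. Hence $r^*=k^*$ w.h.p., and a rank estimator is efficient if and only if it equals $k^*$ w.h.p. Theorem~\ref{thm.eff} gives (ii).

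For (iii), let $k=1$ and $x=\psi(\lambda_1)>b$. Since $l_1\to x$ and $l_2\to b$, (\ref{gic}) gives $\frac2n(\hat b_1^\gic-\hat b_0^\gic)\to2(x-1)\{g(x)-1\}$. The value of GIC at rank one minus its value at rank zero therefore tends to
\[
J(x)+2(x-1)\{g(x)-1\}-\pi(x).
\]
This limit is positive at $x=x^*$, because $2(g-1)>1-g^{-2}$ for $g>1$. It remains positive for $x$ slightly larger than $x^*$. For such $x$ we have $k^*=1$, while w.h.p.\ GIC does not select rank one. Neither does BIC, for which the same difference tends to infinity.

For AIC the difference tends to $J(x)+2c-\pi(x)$. If $\pi(x^*)\ne2c$, this limit and $J(x)$ have opposite signs on an interval adjacent to $x^*$. On that interval, w.h.p.\ AIC does not select $k^*$. \qed

\end{document}
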